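\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[onehalfspacing]{setspace}
\usepackage{sectsty}
\sectionfont{\centering \Large \scshape}
\subsectionfont{\centering \large \scshape}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Public Good Provision Between and Within Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{abfs} show that groups who move in sequence, without knowing their position, can sustain full contribution to a public good, either by permanent punishment or with two distinct probabilities of forgiveness. This note gives a short proof. Mistakes can be chosen so that every group is equally likely to contain a defector. An observed defection then carries no news about position, and the mixed equilibria are the roots of one polynomial equation. As in the original proof, beliefs in these equilibria condition on the presence of a defection and not on the number of defectors. I show that the mixed-strategy claim is false without this convention.
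\medskip
\begin{flushleft}\textbf{Keywords}: Public Goods, Position Uncertainty, Sequential Equilibrium, Forgiveness.\end{flushleft}
\begin{flushleft}\textbf{JEL Codes}: C72, D82, H41\end{flushleft}
\end{abstract}

\newpage
\section{Introduction}

A selfish player may pay for a public good if she thinks that others will see her choice and follow it. When she acts as part of a group, her incentive depends on two things: whether her action decides how the group is seen, and how many groups are still to come.

This note gives a new proof of the main result of \citet{abfs}, their Proposition~2. It states that when each group observes only the preceding one, full contribution is sustained by a pure equilibrium and, at high rates of return, by two mixed equilibria in which defections are sometimes forgiven.\footnote{Statement numbers refer to the arXiv text. The same argument appears in the earlier paper of \citet{abs}. I know of no other proof.} The original proof computes the effect of a contribution separately on and off the equilibrium path. It then derives the posterior over positions after a defection, takes its limit as forgiveness vanishes, and proves a further lemma to compare incentives under this posterior with those on the path.

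The first contribution of the note is to dispense with that posterior. Sequential equilibrium leaves us free to choose the relative frequency of mistakes, and I choose it so that play is stationary from the first group onward. A player then holds the same uniform belief about her position whether or not she sees a defection. Her influence on later groups in the two cases differs only by the probability that she is pivotal, so no comparison lemma is needed. The resulting range of returns contains the original one.

The second contribution is to settle what the result says. The original proof assigns a single belief to all samples that contain a defection, and I prove the mixed-strategy claim in that same sense. The model, read literally, lets players also draw inferences from the number of defectors. I show that under this reading the pure equilibrium survives, but none of the proposed mixed profiles is a sequential equilibrium.

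The model with individual players, and the use of forgiveness to make them indifferent after a defection, are due to \citet{gm}. From \citet{abfs} I keep the strategies, the geometric series that measures the cost of a punishment, the closing intermediate value argument, and the view of group members as pivotal, which they trace to \citet{pr}. Choosing mistakes to shape beliefs is a standard use of the definition of \citet{kw}. Stationarity appears in related settings as an assumption, on the sampling rule in \citet{mr} and on the population in \citet{hm}; here it is produced by the mistakes. Lastly, \citet{bt} show in a different model that coarse records can support punishments that finer records undo.

\section{The Model}

There are $N=nb$ players. Nature divides them uniformly at random into $b\ge2$ ordered groups of size $n$. Groups move in order, and the members of a group choose simultaneously and independently between contributing one unit ($C$) and defecting ($D$). If $G_{-i}$ other players contribute, Player $i$ receives
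\[
u_i(C,G_{-i})=\frac rN(G_{-i}+1)-1,\qquad u_i(D,G_{-i})=\frac rN G_{-i},
\]
where $1<r<N$. A member of Group $t$ is not told $t$. She sees only a sample $\zeta=(\zeta',\zeta'')$, where $\zeta'=\min\{m,t-1\}$ and $\zeta''$ is the total contribution of the $\zeta'$ preceding groups. The parameter $m$ satisfies $1\le m<b$. A strategy gives a probability $\sigma_i(C\mid\zeta)$ of contributing at each sample.

The solution concept is sequential equilibrium \citep{kw}: actions are optimal given beliefs, and beliefs are limits of Bayesian posteriors along completely mixed profiles that converge to the profile played. The game is finite, so every such sequence has a subsequence along which the posteriors converge.

Suppose that by contributing a player raises the expected number of later contributions by $x$. Call $x$ her \emph{influence}. Her gain from contributing is
\begin{equation}\label{eq:gain}
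\frac rN(1+x)-1=\frac rN(x-\kappa),\qquad\text{where }\ \kappa=\frac Nr-1>0.
\end{equation}
Each player moves once. Hence $C$ is optimal exactly when $x\ge\kappa$, and $D$ exactly when $x\le\kappa$.

When $m=1$, the samples $(1,0),\dots,(1,n-1)$ can be treated in two ways. With \emph{exact samples} they are separate information sets. With \emph{pooled samples} they form one information set, ``a defection is observed.'' \citet{abfs} describe the model with exact samples, but compute beliefs with pooled samples: part~3 of their Lemma~1 conditions only on the presence of a defection.

\section{Results}

I begin with longer samples, for completeness, and then turn to the main result, where $m=1$. All proofs are in the Appendix.

\begin{proposition}[Pure Strategies with $m>1$]\label{prop:long}
Let $m>1$ and $r\ge \frac{2N}{N-n(m+1)+2}$. There is a sequential equilibrium in which each player contributes if and only if her sample contains no defection.
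\end{proposition}

This is Proposition~1 of \citet{abfs}. Its proof was already short, and mine differs only in spelling out the beliefs for $n=1$.

Now let $m=1<n$. For $\gamma\in[0,1]$, let $\sigma^\gamma$ be the profile in which every player uses
\[
\sigma_i^\gamma(C\mid\zeta)=
\begin{cases}
1,&\zeta\in\{(0,0),(1,n)\},\\
\gamma,&\text{otherwise.}
\end{cases}
\]
Define the polynomials
\begin{equation}\label{eq:v}
v_t(\gamma)=n(1-\gamma)\sum_{k=0}^{b-t-1}(1-\gamma^n)^k,\qquad
v(\gamma)=\frac1{b-1}\sum_{t=2}^b v_t(\gamma),
\end{equation}
with $v_b=0$, and put $f(\gamma)=\gamma^{n-1}v(\gamma)$.

\begin{proposition}[Pure and Mixed Strategies with $m=1<n$]\label{prop:main}
\leavevmode
\begin{enumerate}
\item[(i)] If $r\ge\frac{2N}{N-2(n-1)}$, then $\sigma^0$ is played in a sequential equilibrium, with either exact or pooled samples.
\item[(ii)] Let $b\ge3$ and $r^\sharp=N/(1+\max_{[0,1]}f)$. Then $r^\sharp<N$, and for every $r\in(r^\sharp,N)$ the equation $f(\gamma)=\kappa$ has two distinct roots $\gamma_r^1,\gamma_r^2\in(0,1)$. Each of $\sigma^{\gamma_r^1}$ and $\sigma^{\gamma_r^2}$ is played in a sequential equilibrium with pooled samples.
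\end{enumerate}
\end{proposition}

The quantity $v$ is the number of later contributions lost when a group falls short, averaged over positions. After full contribution a player is pivotal for sure, and her influence is $v$. After a defection she is pivotal only if all her partners forgive. As long as the defection does not change her belief about her position, her influence is then $\gamma^{n-1}v\le v$. A player who is indifferent after a defection is therefore willing to contribute on the path.

For example, with three groups of two we have $f(\gamma)=\gamma(1-\gamma)$ and $r^\sharp=24/5$. At $r=5$ the probabilities of forgiveness are $\frac12(1\pm1/\sqrt5)$.

My beliefs differ from those of \citet{abfs}, and so in general do the two roots. Nothing is lost by this. A remark after the proof shows that $r^\sharp$ is no larger than their threshold, and recovers their equilibria as well.

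Part (ii) makes explicit two conditions that the original proposition does not list. The first is $b\ge3$, which is mentioned in the introduction of that paper. With two groups, anyone who sees a defection is last and will not forgive. The second is pooling, and it cannot be dropped either.

\begin{proposition}[Exact Samples with $m=1<n$]\label{prop:exact}
With exact samples, no profile $\sigma^\gamma$ with $0<\gamma<1$ is played in a sequential equilibrium.
\end{proposition}

The reason is easiest to see when $b=3$. Consider a player who observes that nobody in the preceding group contributed. If she is in Group~2, all $n\ge2$ members of Group~1 made a mistake. If she is in Group~3, one mistake in Group~1 is enough, since all of Group~2 then defects with probability $(1-\gamma)^n$. As mistakes become rare she becomes certain that she is last, and she strictly prefers to defect. Proposition~\ref{prop:exact} only marks the limits of Proposition~\ref{prop:main} and plays no part in its proof.

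\section{Conclusion}

The existence of forgiving equilibria rests on one trade-off. If nobody forgives, no single player can restore cooperation. If everybody forgives, there is nothing to restore. In between, a player has positive influence, and at high returns this influence exactly covers her net cost at two probabilities of forgiveness. Stationary mistakes turn this observation into a proof.

The argument also bears on the fundraising scheme proposed by \citet{abfs}, in which donors hear only whether the preceding group met its target. That is exactly the information under which a common probability of forgiveness is an equilibrium. Announcing the size of the shortfall would preserve the pure equilibrium but eliminate these mixed ones.

\newpage
\appendix
\numberwithin{equation}{section}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\renewcommand{\thesection}{Appendix \Alph{section}:}
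\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}:}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:long}}

\begin{proof}
Take limit beliefs as every player errs with probability $\varepsilon\to0$ at every sample. A member of Group $t$ who sees no defection has influence $n(b-t)$. If she samples $m$ groups, her position is uniform on $\{m+1,\dots,b\}$, so her influence is $n(b-m-1)/2$. The bound on $r$ says that this is at least $\kappa$. If she samples fewer groups, then $t\le m$ and her influence is larger.

After a defection her influence is zero, provided that the next group sees a defection whatever she does. For $n\ge2$ her partners ensure this. For $n=1$ it can fail only if her sample is $(m,m-1)$ and the defector is the earliest player sampled. Such a history needs at least two mistakes: a first defection, and a contribution after a defection. The same sample arises from a single mistake by her immediate predecessor, so these histories have limit probability zero.
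\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Call a group \emph{complete} if all its members contribute.

\medskip\noindent\emph{Influence.}
Under $\sigma^\gamma$, a complete group is followed only by complete groups. If Group $t$ is incomplete, Group $t+1+k$ sees a defection with probability $(1-\gamma^n)^k$, and in that case it withholds $n(1-\gamma)$ units on average. Completing Group $t$ is therefore worth $v_t$ later contributions. A player decides whether her group is complete exactly when her $n-1$ partners contribute. So her influence is the expectation of $v_t$ under her belief about $t$, multiplied by $\gamma^{n-1}$ if she has seen a defection.

\medskip\noindent\emph{Part (i).}
Let $\gamma=0$ and take any consistent beliefs. Influence after a defection is $0<\kappa$. At $(1,n)$, Bayes' rule makes the position uniform on $\{2,\dots,b\}$, so influence is $v(0)=n(b-2)/2$. At $(0,0)$ it is $v_1(0)\ge v(0)$. The bound on $r$ is the inequality $v(0)\ge\kappa$.

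\medskip\noindent\emph{Part (ii).}
Fix $\gamma\in(0,1)$. For $\varepsilon\in(0,1)$, let every player contribute with probability $(1+\varepsilon)^{-1/n}$ at $(0,0)$, with probability $(1-\varepsilon\gamma^n)^{1/n}$ at $(1,n)$, and with probability $\gamma$ after a defection. This profile is completely mixed and tends to $\sigma^\gamma$ as $\varepsilon\to0$. Group~1 is complete with probability $1/(1+\varepsilon)$. By induction so is every group, whatever the assignment of players, because
\[
\frac1{1+\varepsilon}\,(1-\varepsilon\gamma^n)+\frac{\varepsilon}{1+\varepsilon}\,\gamma^n=\frac1{1+\varepsilon}.
\]
The chance of seeing a defection is thus the same at all positions $t\ge2$. A player outside Group~1 therefore regards her position as uniform on $\{2,\dots,b\}$, whether or not she sees one, and this remains true in the limit.

With these beliefs, influence at $(0,0)$, at $(1,n)$ and after a defection is, respectively,
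\[
v_1\ \ge\ v\ \ge\ \gamma^{n-1}v=f(\gamma).
\]
By \eqref{eq:gain}, every root of $f(\gamma)=\kappa$ in $(0,1)$ gives a sequential equilibrium. The polynomial $f$ vanishes at $0$ because $n\ge2$, vanishes at $1$ by \eqref{eq:v}, and is positive in between because $b\ge3$. Hence $r^\sharp<N$. For $r^\sharp<r<N$ we have $0<\kappa<\max f$, so there is a root on each side of a maximizer of $f$.
\end{proof}

\begin{remark}[The original beliefs]
Suppose instead that players err with the same probability $\varepsilon$ at $(0,0)$ and at $(1,n)$. Group $t-1$ is then incomplete with probability $n\varepsilon\sum_{j=0}^{t-2}(1-\gamma^n)^j+O(\varepsilon^2)$. Normalizing these sums gives the belief $\psi_t$ of \citet{abfs}. It increases in $t$ while $v_t$ decreases, so summing $(\psi_s-\psi_t)(v_s-v_t)\le0$ over $2\le s,t\le b$ yields $\sum_t\psi_tv_t\le v$ (Chebyshev's sum inequality). Influence after a defection becomes $\tilde f=\gamma^{n-1}\sum_t\psi_tv_t\le f$. This function is continuous, zero at both endpoints and positive between them. The last paragraph of the proof therefore applies to $\tilde f$ and gives their two equilibria above their threshold $N/(1+\max\tilde f)$, which is at least $r^\sharp$.
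\end{remark}

\subsection{Proof of Proposition~\ref{prop:exact}}

\begin{proof}
For $b=2$ a player who sees a defection is last and strictly prefers $D$, so let $b\ge3$. Suppose that $\sigma^\gamma$ is played in a sequential equilibrium, and fix a player $i$. Write $p=1-\gamma^n$ and $S_t=\sum_{k=0}^{b-t-1}p^k$. Her influence after a defection is $n(1-\gamma)\gamma^{n-1}$ times the expectation of $S_t$. She mixes at both $(1,0)$ and $(1,n-1)$, so
\begin{equation}\label{eq:indiff}
E[S_t\mid(1,0)]=E[S_t\mid(1,n-1)]>0.
\end{equation}

Take completely mixed profiles, not necessarily symmetric, that generate her beliefs. Let $\alpha$ and $\beta$ be the probabilities of defecting at $(0,0)$ and at $(1,n)$, averaged over the other players. Given that she is in Group $t$, the first incomplete group is $s<t$ with probability $(1+o(1))n\alpha$ if $s=1$, and $(1+o(1))n\beta$ if $s\ge2$. With conditional probability tending to one, that group has exactly one defector.

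Put $Z=n\alpha+(b-2)n\beta$. Along a subsequence, $n\alpha/Z$ converges to some $a_1$, and $n\beta/Z$ converges to a value that we denote by $a_2=\dots=a_{b-1}$. These weights sum to one. For $c<n$ and $2\le t\le b$,
\begin{equation}\label{eq:lik}
\frac{\Pr(\zeta=(1,c)\mid t)}{Z}\longrightarrow a_{t-1}\mathbf 1\{c=n-1\}+B_cw_t,
\end{equation}
where
\[
B_c=\binom nc\gamma^c(1-\gamma)^{n-c}>0,\qquad w_t=\sum_{s=1}^{t-2}a_sp^{\,t-2-s}.
\]
The first term covers the case in which Group $t-1$ is the first incomplete group. The second covers an unbroken run of incomplete groups that began earlier. All other histories need a further mistake and have probability $o(Z)$.

For integers $x\ge0$ let $A(x)=\sum_{s=1}^{b-1-x}a_s$. This equals $1-xa_2$ for $x\le b-2$ and is zero otherwise, so $A(x+y)\le A(x)A(y)$. Exchanging the order of summation gives
\begin{align*}
\sum_{t=2}^b a_{t-1}S_t=\sum_{t=2}^b w_t&=\sum_{k\ge0}p^kA(k+1)=:K,\\
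\sum_{t=2}^b w_tS_t&=\sum_{j,k\ge0}p^{j+k}A(j+k+2)=:L.
\end{align*}
Comparing term by term, $L\le K^2$. Since positions are equally likely a priori, \eqref{eq:lik} gives
\[
E[S_t\mid(1,n-1)]=\frac{K+B_{n-1}L}{1+B_{n-1}K}.
\]
By \eqref{eq:indiff} this is positive, so $K>0$. As $n\ge2$, \eqref{eq:lik} then gives $E[S_t\mid(1,0)]=L/K$, and the equality in \eqref{eq:indiff} reduces to $L=K^2$. Now take the largest $k$ with $A(k+1)>0$. Then $A(2k+2)=0<A(k+1)^2$, so the comparison is strict in the term $j=k$. Hence $L<K^2$, a contradiction.
\end{proof}

\end{document}
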